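# Strong diffusion approximation in averaging: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer proved that the slow motion in Khasminskii's averaging problem can be coupled with its limiting diffusion so that the $2M$-th moment of their uniform distance is $O(\varepsilon^{1/(500d)})$. We give a short proof that treats continuous and discrete time together. We estimate expectations of Lipschitz functionals and obtain the coupling from one application of Kantorovich–Rubinstein duality. The proof gives the exponent $1/20$ in every dimension, under a weaker mixing condition that does not depend on $M$.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R$ (continuous time) or $\mathbb T=\mathbb Z$ (discrete time). In discrete time, integrals in the variables $u,v$ denote sums, and $\int_s^t$ is the sum over $[s,t)$.

Let $(\xi(u))_{u\in\mathbb T}$ be a stationary process in $\mathbb R^\nu$, defined on $(\Omega,\mathcal F,\mathbb P)$. Let $\mathcal F_{s,t}$ be $\sigma$-algebras increasing with the interval $[s,t]$, and put $\mathcal F_t=\mathcal F_{-\infty,t}$. We assume that $\xi(t)$ is $\mathcal F_{t,t}$-measurable and that $\xi$ is progressively measurable for $(\mathcal F_t)$. Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

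The mixing coefficient
$$\phi(u)=\sup\{|\mathbb P(\Gamma'\mid\Gamma)-\mathbb P(\Gamma')|:\ t\in\mathbb T,\ \Gamma\in\mathcal F_t,\ \mathbb P(\Gamma)>0,\ \Gamma'\in\mathcal F_{t+u,\infty}\}$$
is nonincreasing. We use it through the standard inequality
$$|\mathbb E_tZ-\mathbb EZ|\le 2\phi(u)\|Z\|_\infty\quad\text{for bounded }\mathcal F_{t+u,\infty}\text{-measurable }Z.\tag{1}$$

Let $B,b:\mathbb R^d\times\mathbb R^\nu\to\mathbb R^d$ be Borel, and write $B_u(x)=B(x,\xi(u))$ and $b_u(x)=b(x,\xi(u))$. Our hypotheses are:

- **(H1)** $B$ is twice and $b$ is once differentiable in $x$, and $B,\nabla B,\nabla^2B,b,\nabla b$ are bounded by $L$.
- **(H2)** $\mathbb EB_0(x)=0$ for all $x$.
- **(H3)** $D:=\sum_{n\ge0}(n+1)\phi(n)<\infty$.

Fix $T>0$ and $x_0\in\mathbb R^d$. For $0<\varepsilon\le1$ define
$$Y_t=x_0+\int_0^t(\varepsilon B_u+\varepsilon^2b_u)(Y_u)\,du,\qquad X_t=X^\varepsilon_t=Y_{t/\varepsilon^2},\tag{2}$$
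where $t/\varepsilon^2$ is rounded down in discrete time. The process $X$ is the *slow motion*. Put
$$A(x)=\int_{\mathbb T}\mathbb E[B_0(x)B_u(x)^{\top}]\,du,\qquad \beta(x)=\mathbb Eb_0(x)+\int_{u>0}\mathbb E[\nabla B_u(x)B_0(x)]\,du .$$

Differentiating (H2) gives $\mathbb E\nabla B_u=0$. By (1), both integrands and their Lipschitz constants are $O(\phi(|u|))$, so $A$ and $\beta$ are bounded and Lipschitz. By stationarity they equal the coefficients $A$ and $b+c$ that [K1] defines through Cesàro limits.

As in [K1], fix a Lipschitz matrix function $\sigma$ with $\sigma\sigma^\top=A$ (for its existence see [Fr]). Enlarge $L$ so that it bounds $\sigma$ and its Lipschitz constant. The limiting diffusion, which may be degenerate, and its generator are
$$d\Xi_t=\sigma(\Xi_t)\,dW_t+\beta(\Xi_t)\,dt,\quad \Xi_0=x_0,\qquad \mathcal Lf=\beta\cdot\nabla f+\tfrac12\operatorname{tr}(A\nabla^2f).\tag{3}$$

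### Previous results

Weak convergence of $X^\varepsilon$ to $\Xi$ is due to Khasminskii [Kh]. It was extended by Papanicolaou and Kohler [PK] and by Borodin [Bo]. The strong approximation is the following theorem.

**Kifer's theorem** ([K1], Theorems 2.1 and 2.2 of the arXiv version). *Assume (H1), (H2) and $\sup_u\phi(u)(u^{2M}+u^4)<\infty$ for an integer $M\ge1$. For $\varepsilon\le(2\cdot10^{640d}d^{80d})^{-5/2}$, the processes $X^\varepsilon$ and $\Xi$ can be realized on one probability space so that*
$$\mathbb E\sup_{t\le T}|X^\varepsilon_t-\Xi_t|^{2M}\le C_0(M)\,\varepsilon^{1/(500d)}.$$

Kifer freezes the slow motion on short intervals and estimates characteristic functions using two block–gap decompositions. He then constructs Gaussian increments one at a time by the conditional approximation theorem of Monrad and Philipp [MP], which builds on [BP]. Finally he compares $X^\varepsilon$ with $\Xi$ through four intermediate processes.

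To my knowledge, this is the only earlier proof for general $B(x,\xi)$. Later papers allow more general fast motions but assume the product form $B(x,\xi)=\Sigma(x)\xi$. In that case [K2] gives moment bounds under further conditions on $\Sigma$. The papers [FK] and [K3] give almost sure bounds, using strong invariance principles for iterated sums and estimates of rough path type. For a scalar slow variable driven by a deterministic system, rates are given in [AM] and [LW].

### What is new

**Theorem 1.** *Assume (H1)–(H3), in continuous or discrete time. For each $\varepsilon\in(0,1]$ there is a standard Brownian motion $W^\varepsilon$ on $(\Omega\times[0,1],\mathbb P\otimes\mathrm{Leb})$ such that the solution $\Xi^\varepsilon$ of (3) driven by $W^\varepsilon$ satisfies*
$$\mathbb E\sup_{0\le t\le T}|X^\varepsilon_t-\Xi^\varepsilon_t|^p\le C_p\,\varepsilon^{1/20}\qquad\text{for every }p\ge1 .$$
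*The constant $C_p$ depends only on $p,d,L,D,T$. In particular, the Prokhorov distance between the two laws is $O(\varepsilon^{1/40})$.*

Kifer's mixing condition implies (H3), so taking $p=2M$ gives his theorem with a better exponent. Our constant depends on the same data as his. We do not evaluate it or compare it with the formula for $C_0(M)$ in [K1], which in the arXiv text involves an undefined quantity $C_3(M)$.

The main contribution is the proof, which has three steps.

1. A second-order expansion shows that $X$ solves the martingale problem for $\mathcal L$ up to $O(\varepsilon)$.
2. Smoothing then shows that the conditional law of $X_t$, given the past up to time $s$, is within $O(\varepsilon^{1/6})$ of the transition law of the diffusion, when tested against Lipschitz functions.
3. We add these errors along a coarse grid and apply duality.

The simplification comes from comparing $X$ with the diffusion itself, rather than with a Gaussian step with frozen coefficients. The error bound in step 2 does not depend on $t-s$. We can therefore take a few long steps and use only the triangle inequality. No central limit theorem, characteristic function or block–gap decomposition is needed.

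The ingredients have classical sources. Step 1 is the expansion of [Kh] and [PK], in the martingale form of [SV]. Step 2 combines inf-convolution [JLS] with Krylov's method of shaking the coefficients [Kr]. Step 3 is Lindeberg's replacement argument. All three are proved below.

### Textbook facts used

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d,L,D,T$, while $C_p$ may also depend on $p$. Inequalities between random variables hold almost surely.

**(F1) Burkholder's inequality** [Ka, Ch. 26]. If a martingale $(S_n)$ has increments bounded by $c$, then $\|\max_{j\le k}|S_{n+j}-S_n|\|_p\le C_pc\sqrt k$.

**(F2) Equations with bounded Lipschitz coefficients** [Ka, Ch. 21]. Equation (3) has a unique strong solution $\Xi^x$ from each starting point $x$. It is Markov, with semigroup $P_\tau g(x)=\mathbb Eg(\Xi^x_\tau)$. With a common Brownian motion, $\mathbb E|\Xi^x_\tau-\Xi^y_\tau|^2\le C|x-y|^2$ for $\tau\le T+1$. Put $\Delta^x_\tau=\Xi^x_\tau-x$. For such $\tau$, equation (3) and the Burkholder–Davis–Gundy inequality give
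$$\Big\|\sup_{r\le\tau}|\Delta^x_r|\Big\|_p\le C_p\sqrt\tau,\qquad \mathbb E\sup_{r\le\tau}|\Delta^x_r-\Delta^y_r|^2\le C\tau|x-y|^2,\qquad |\mathbb E(\Delta^x_\tau-\Delta^y_\tau)|\le C\tau|x-y|.\tag{4}$$

**(F3) Kantorovich–Rubinstein duality** [Du, Thm. 11.8.2]. Two laws $\mu,\mu'$ with finite first moments on a finite-dimensional normed space have a coupling $(V,V')$ with
$$\mathbb E|V-V'|=\sup\Big\{\int F\,d\mu-\int F\,d\mu':\ \operatorname{Lip}F\le1\Big\}.$$

**(F4) Sampling from a conditional law** [Ka, Thm. 6.10]. Suppose $V$ has the first marginal of a law $\pi$ on a product of two Polish spaces. Then there is a measurable function $Z$ of $V$ and an independent uniform variable such that $(V,Z)$ has law $\pi$.

## 2. Smooth test functions

For $f\in C^3$ put $[f]=\sum_{k=1}^3\sup|\nabla^kf|$. The function $f$ itself may be unbounded.

**Lemma 2.** *If $[f]<\infty$, and $s,t\in\mathbb T$ satisfy $0\le s\le t\le T/\varepsilon^2$, then*
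$$\Big|\mathbb E_s\Big[f(Y_t)-f(Y_s)-\varepsilon^2\int_s^t\mathcal Lf(Y_v)\,dv\Big]\Big|\le C\varepsilon[f].$$

**Proof.** We work with random functions of the form $H(x)=\psi(x,\xi(v),\xi(u))$, where $v\le u$. Let $\|H\|$ be the least constant that almost surely bounds both $\sup|H|$ and $\operatorname{Lip}H$. Put $H^\circ=H-\mathbb EH$.

Define the random function $\mathbb E_rH$ by integrating $\psi$ against a regular conditional law of $(\xi(v),\xi(u))$ given $\mathcal F_r$. Then $\mathbb E_r[H(Z)]=(\mathbb E_rH)(Z)$ whenever $Z$ is $\mathcal F_r$-measurable. Applying (1) to $H(x)$ and $H(x)-H(y)$, for rational $x,y$, gives
$$\|\mathbb E_rH^\circ\|\le2\phi(v-r)\|H\|\qquad(r\le v).\tag{5}$$

Assume $[f]\le1$. Let $\kappa=0$ in continuous time and $\kappa=1$ in discrete time, and set
$$G_u=B_u\cdot\nabla f,\qquad Q_u=b_u\cdot\nabla f+\tfrac\kappa2B_u^\top(\nabla^2f)B_u,\qquad H_{vu}=B_v\cdot\nabla G_u .$$
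By (H1), the functions $G_u,\nabla G_u,Q_u,H_{vu}$ have norm at most $C$. The first two are centred, and $\mathbb E_vH_{vu}=B_v\cdot\mathbb E_v\nabla G_u$. Hence (5) gives
$$\|\mathbb E_vG_u\|+\|\mathbb E_v\nabla G_u\|+\|\mathbb E_vH_{vu}\|\le C\phi(u-v)\qquad(v\le u).\tag{6}$$
We shall also use the bounds $|Y_u-Y_v|\le2L\varepsilon|u-v|$ and $\varepsilon^2(t-s)\le T$.

*Expand twice.* The chain rule, or Taylor's formula in discrete time, gives
$$f(Y_t)-f(Y_s)=\int_s^t(\varepsilon G_u+\varepsilon^2Q_u)(Y_u)\,du+O(\varepsilon^3(t-s)),$$
$$G_u(Y_u)=G_u(Y_s)+\int_s^u\big(\varepsilon H_{vu}(Y_v)+\rho_{vu}\big)\,dv .$$
In continuous time, $\rho_{vu}=\varepsilon^2(b_v\cdot\nabla G_u)(Y_v)$. In discrete time, $\rho_{vu}$ has the additional term
$$\int_0^1Z\cdot\big(\nabla G_u(Y_v+\theta Z)-\nabla G_u(Y_v)\big)\,d\theta,$$
where $Z=Y_{v+1}-Y_v$ is $\mathcal F_v$-measurable and $O(\varepsilon)$.

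In both cases (6) yields $|\mathbb E_v\rho_{vu}|\le C\varepsilon^2\phi(u-v)$ and $|\mathbb E_s[G_u(Y_s)]|\le C\phi(u-s)$. Substituting the second expansion into the first, we obtain
$$\mathbb E_s[f(Y_t)-f(Y_s)]=\varepsilon^2\,\mathbb E_s\int_s^t\Big(Q_v+\int_{v<u<t}H_{vu}\,du\Big)(Y_v)\,dv+O(\varepsilon).\tag{7}$$

*Replace the random functions by their means.* Let $H$ be $Q_v$ or $H_{vu}$. Going back from $v$ to $s$ in unit steps,
$$H^\circ(Y_v)=H^\circ(Y_s)+\sum_{0\le j<v-s}\big(H^\circ(Y_{v-j})-H^\circ(Y_{(v-j-1)\vee s})\big).$$
Conditioning the $j$-th term first on $\mathcal F_{v-j}$ gives
$$|\mathbb E_s[H^\circ(Y_v)]|\le\|\mathbb E_sH^\circ\|+2L\varepsilon\sum_{j\ge0}\|\mathbb E_{v-j}H^\circ\|.\tag{8}$$
For $r\le v$, the estimates (5) and (6) and the tower property give
$$\|\mathbb E_rQ_v^\circ\|\le C\phi(v-r),\qquad \|\mathbb E_rH_{vu}^\circ\|\le C\min\{\phi(v-r),\phi(u-v)\}.$$
Moreover,
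$$\sum_{i,j\ge0}\min\{\phi(i),\phi(j)\}=\sum_{n\ge0}(2n+1)\phi(n)\le2D .$$
Since $\phi$ is nonincreasing, this bound persists when either or both sums are replaced by integrals. Integrating the bounds from (8) therefore shows that replacing $Q_v,H_{vu}$ in (7) by $\mathbb EQ_v,\mathbb EH_{vu}$ costs at most $C\varepsilon^2(1+\varepsilon(t-s))\le C\varepsilon$.

*Identify the generator.* By (6), $\|\mathbb EH_{vu}\|\le C\phi(u-v)$. Extending the inner integral to all $u>v$ thus costs at most
$$C\varepsilon^2\int_{v<t}\int_{u\ge t}\phi(u-v)\,du\,dv\le C\varepsilon^2.$$
Finally, $H_{vu}=(\nabla B_u\,B_v)\cdot\nabla f+B_v^\top(\nabla^2f)B_u$. Stationarity and the symmetry of $\nabla^2f$ give
$$\mathbb EQ_v+\int_{u>v}\mathbb EH_{vu}\,du=\mathcal Lf.\qquad\blacksquare$$

We now pass to slow time. Let $I=\varepsilon^2\mathbb Z\cap[0,T]$, and put $\mathcal G_s=\mathcal F_{s/\varepsilon^2}$ for $s\in I$.

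**Corollary 3.**

*(a) Let $s\le t$ lie in $I$, and let $f\in C^3(\mathbb R^{1+d})$ satisfy $(\partial_r+\mathcal L)f(r,x)\le\alpha$ on $[s,t)\times\mathbb R^d$. If $[f]<\infty$, with derivatives taken in all $1+d$ variables, then*
$$\mathbb E[f(t,X_t)\mid\mathcal G_s]\le f(s,X_s)+\alpha(t-s)+C\varepsilon[f].$$

*(b) For $s\in I$, $\varepsilon^2\le h\le T+1$ and $p\ge1$,*
$$\Big\|\sup_{s\le t\le(s+h)\wedge T}|X_t-X_s|\Big\|_p\le C_p\sqrt h .$$

**Proof.** (a) The pair $(\varepsilon^2u,Y_u)$ solves (2) in $\mathbb R^{1+d}$ with coefficients $(0,B)$ and $(1,b)$. These satisfy (H1) and (H2), with $L+1$ in place of $L$, and the associated generator is $\partial_r+\mathcal L$. Apply Lemma 2 to this system.

(b) For integers $0\le n\le n^*=\lfloor T/\varepsilon^2\rfloor$, put
$$N_n=Y_n-\varepsilon^2\int_0^n\beta(Y_v)\,dv,\qquad S_n=\mathbb E_nN_{n^*}.$$
Lemma 2, applied to the coordinate functions, gives $|S_n-N_n|\le C\varepsilon$. So the martingale $S$ has increments $O(\varepsilon)$. By (F1), the norm in (b) is at most $C_p\varepsilon\sqrt{h/\varepsilon^2}+C(\varepsilon+h)\le C_p\sqrt h$. $\blacksquare$

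## 3. Lipschitz test functions

**Lemma 4.** *For $s\le t$ in $I$ and every Lipschitz function $g:\mathbb R^d\to\mathbb R$,*
$$\big|\mathbb E[g(X_t)\mid\mathcal G_s]-P_{t-s}g(X_s)\big|\le C\varepsilon^{1/6}\operatorname{Lip}g .$$

**Proof.** Assume $\operatorname{Lip}g\le1$ and put $\eta=\varepsilon^{1/6}$. Let $U(r,x)=P_{t-r}g(x)$ for $-1\le r\le t$. Extend $U$ continuously to all $r$ by making it constant in $r$ on each side of this interval. By (4) and the semigroup property,
$$|U(r,x)-U(r',x')|\le C\big(|x-x'|+|r-r'|^{1/2}\big).\tag{9}$$
The function $U$ need not be smooth. We construct a smooth $f$ with
$$|f-U|\le C\eta,\qquad [f]\le C\eta^{-5},\qquad (\partial_r+\mathcal L)f\le C\eta\ \text{ on }[0,t)\times\mathbb R^d.\tag{10}$$

First define
$$w(r,x)=\min_y\big\{U(r,y)+|x-y|^2/\eta\big\}.$$
The minimum exists by (9). Writing $y=x+z$ shows that $w$ also satisfies (9). A minimizer $y$ obeys
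$$|x-y|^2/\eta\le U(r,x)-U(r,y)\le C|x-y|.$$
Hence $|x-y|\le C\eta$ and $|w-U|\le C\eta$.

We claim that, for $|a|\le\eta$ and $-1\le r<r+\tau\le t$,
$$\mathbb E\,w(r+\tau,\Xi^x_\tau+a)\le w(r,x+a)+C\eta\tau .\tag{11}$$
Let $y$ be a minimizer for $w(r,x+a)$. Then $|x+a-y|$ and $|x-y|$ are both at most $C\eta$. Use $\Xi^y_\tau$ as a competitor in the minimum at time $r+\tau$. Since $\mathbb EU(r+\tau,\Xi^y_\tau)=U(r,y)$, we get
$$\begin{aligned}\mathbb E\,w(r+\tau,\Xi^x_\tau+a)&\le U(r,y)+\eta^{-1}\,\mathbb E\big|(x+a-y)+(\Delta^x_\tau-\Delta^y_\tau)\big|^2\\&\le U(r,y)+\eta^{-1}\big(|x+a-y|^2+C\tau\eta^2\big).\end{aligned}$$
The second line follows by expanding the square and using the last two bounds in (4). This proves (11).

Now fix a smooth probability density $\chi$ supported in $(0,1)\times\{z\in\mathbb R^d:|z|<1\}$, and set
$$f(r,x)=\iint w(r-\eta^2\theta,\,x+\eta z)\,\chi(\theta,z)\,d\theta\,dz .$$
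The values of $w$ in this integral differ from $U(r,x)$ by at most $C\eta$. So $|f-U|\le C\eta$. Derivatives of the convolution kernel have integral zero, so the same observation gives
$$|\partial_r^i\nabla_x^jf|\le C\eta^{1-2i-j}\le C\eta^{-5}\qquad(1\le i+j\le3).$$
Averaging (11) against $\chi$ gives $\mathbb Ef(r+\tau,\Xi^x_\tau)\le f(r,x)+C\eta\tau$ for $0\le r<r+\tau\le t$. Apply Itô's formula, divide by $\tau$ and let $\tau\downarrow0$. This yields the last bound in (10).

Since $U(t,\cdot)=g$, Corollary 3(a) and (10) give
$$\mathbb E[g(X_t)\mid\mathcal G_s]\le U(s,X_s)+C(\eta+\varepsilon\eta^{-5})=P_{t-s}g(X_s)+2C\varepsilon^{1/6}.$$
Replacing $g$ by $-g$ gives the opposite inequality. $\blacksquare$

Lemma 4 also holds for a random test function $g=\Phi(Z,\cdot)$, where $\Phi$ is Lipschitz and $Z$ is a $\mathcal G_s$-measurable random vector, with $\operatorname{Lip}\Phi$ in place of $\operatorname{Lip}g$. For countably valued $Z$, apply the lemma on each event $\{Z=z\}$. A general $Z$ is a uniform limit of such vectors.

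## 4. Proof of Theorem 1

Choose an integer multiple $h$ of $\varepsilon^2$ with $\frac12\varepsilon^{1/9}\le h\le\varepsilon^{1/9}$. Put $t_k=kh$ and $m=\lfloor T/h\rfloor$. Give $(\mathbb R^d)^{k+1}$ the norm $\max_j|z_j|$.

**Comparison on the grid.** Let $F$ be 1-Lipschitz on $(\mathbb R^d)^{m+1}$. For $0\le k\le m$ define
$$F_k(z_0,\dots,z_k)=\mathbb E\,F\big(z_0,\dots,z_k,\Xi^{z_k}_h,\dots,\Xi^{z_k}_{(m-k)h}\big).$$
By (4), $\operatorname{Lip}F_k\le C$, uniformly in $k$ and $m$. By the Markov property,
$$F_k(z_0,\dots,z_k)=P_h\big[F_{k+1}(z_0,\dots,z_k,\cdot)\big](z_k)\qquad(k<m).$$
Lemma 4, with $g=F_{k+1}(X_{t_0},\dots,X_{t_k},\cdot)$, therefore gives
$$\big|\mathbb EF_{k+1}(X_{t_0},\dots,X_{t_{k+1}})-\mathbb EF_k(X_{t_0},\dots,X_{t_k})\big|\le C\varepsilon^{1/6}.$$
Summing over $k<m$, we obtain
$$\big|\mathbb EF(X_{t_0},\dots,X_{t_m})-\mathbb EF(\Xi_{t_0},\dots,\Xi_{t_m})\big|\le Cm\varepsilon^{1/6}\le C\varepsilon^{1/18}.\tag{12}$$

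**The coupling.** The factor $[0,1]$ carries two independent uniform variables. By (12), (F3) and (F4), we can use the first to construct a vector $V'$ that has the law of $(\Xi_{t_k})_{k\le m}$ and satisfies
$$\mathbb E\max_{k\le m}|X_{t_k}-V'_k|\le C\varepsilon^{1/18}.\tag{13}$$
By (F4) again, we can use the second to construct $W^\varepsilon$ so that $(V',W^\varepsilon)$ has the joint law of $((\Xi_{t_k})_{k\le m},W)$. Then $W^\varepsilon$ is a Brownian motion. A strong solution is a measurable function of its driving Brownian motion, so the solution $\Xi^\varepsilon$ driven by $W^\varepsilon$ satisfies $\Xi^\varepsilon_{t_k}=V'_k$ for all $k\le m$.

**Between grid points.** For a process $Z$ put
$$\operatorname{osc}(Z)=\max_{k\le m}\ \sup_{t_k\le t\le t_{k+1}\wedge T}|Z_t-Z_{t_k}|.$$
For $Z=X$ and for $Z=\Xi^\varepsilon$, Corollary 3(b) and (4) give $\mathbb E[\operatorname{osc}(Z)^q]\le(m+1)C_qh^{q/2}$. Since $m+1\le(T+1)/h$, taking $q=38$ yields
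$$\mathbb E\operatorname{osc}(Z)\le Ch^{1/2-1/38}\le C\varepsilon^{1/19}.\tag{14}$$
Let $R=\sup_{t\le T}|X_t-\Xi^\varepsilon_t|$. By (13) and (14), $\mathbb ER\le C\varepsilon^{1/19}$.

**Higher moments.** Corollary 3(b) with $s=0$ and $h=T+1$, together with (4), gives $\mathbb ER^q\le C_q$ for every $q\ge1$. By Hölder's inequality,
$$\mathbb ER^p\le(\mathbb ER)^{19/20}\,\big(\mathbb ER^{20p-19}\big)^{1/20}\le C_p\,\varepsilon^{1/20}.$$
By Markov's inequality, the Prokhorov distance for the uniform metric is at most $(\mathbb ER)^{1/2}$. $\blacksquare$

## 5. Application to Dynkin games

Neither Kifer's theorem nor Theorem 1 asserts that the coupling is adapted. However, Kifer uses the details of his construction to approximate game values, with error $O(\varepsilon^{1/(1000d)})$ [K1, Theorem 2.3]. That application follows directly from Lemma 4, without any coupling.

Let $J^-_t\le J^+_t$ be functionals of bounded Borel paths, with $J^-_T=J^+_T$. As in [K1], assume that for $s\le t$,
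$$|J^\pm_t(\gamma)-J^\pm_t(\gamma')|\le K\sup_{[0,t]}|\gamma-\gamma'|,$$
$$|J^\pm_t(\gamma)-J^\pm_s(\gamma)|\le K\Big((t-s)\big(1+\sup_{[s,t]}|\gamma|\big)+\sup_{[s,t]}|\gamma-\gamma_s|\Big).$$
For a process $Z$, define the payoff and the value by
$$\Pi(\zeta,\tau)=J^+_\zeta(Z)\mathbf 1_{\zeta<\tau}+J^-_\tau(Z)\mathbf 1_{\tau\le\zeta},\qquad \mathcal V(Z)=\inf_\zeta\sup_\tau\mathbb E\,\Pi(\zeta,\tau).$$
For $Z=\Xi$, the times $\zeta,\tau$ are Brownian stopping times with values in $[0,T]$. For $Z=X$, they are $(\mathcal G_t)$-stopping times with values in $I$.

**Corollary 5.** *Under (H1)–(H3), $|\mathcal V(X^\varepsilon)-\mathcal V(\Xi)|\le CK(1+|x_0|)\,\varepsilon^{1/19}$.*

**Proof.** Let $\mathcal V_h(Z)$ be the value when stopping is restricted to $t_0,\dots,t_m$ and the path in the payoffs is replaced by the step path $t\mapsto Z_{h\lfloor t/h\rfloor}$. Put
$$e=K\Big(\operatorname{osc}(Z)+h\big(1+\sup_{[0,T]}|Z|\big)\Big),\qquad \hat r=\min(h\lceil r/h\rceil,t_m).$$
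The map $r\mapsto\hat r$ sends stopping times to grid stopping times. For every grid time $a$ and every $r\in[0,T]$,
$$\Pi(\hat r,a)\le\Pi(r,a)+Ce,\qquad \Pi(a,r)\le\Pi(a,\hat r)+Ce.$$
Indeed, moving a time by at most $h$ changes $J^\pm$ by at most $Ce$. In the first inequality, rounding can only switch the payoff from $J^+$ to the smaller $J^-$. In the second, it switches the payoff only if $a=t_m<r$, and $J^+_{t_m}-J^-_{t_m}\le Ce$ because $J_T^+=J_T^-$.

Passing to the step path changes each payoff by at most $e$. Thus, by (14), for both processes,
$$|\mathcal V(Z)-\mathcal V_h(Z)|\le C\,\mathbb Ee\le CK(1+|x_0|)\varepsilon^{1/19}.$$

The standard backward recursion for a game with finitely many stopping dates [K4, §1.3.2] gives $\mathcal V_h(X)=\mathbb E\Lambda_0$, where
$$\Lambda_m=J^-_{t_m},\qquad \Lambda_k=\min\big\{J^+_{t_k},\ \max\{J^-_{t_k},\ \mathbb E[\Lambda_{k+1}\mid\mathcal G_{t_k}]\}\big\}.$$
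For $\Xi$, the same recursion produces functions $v_k(z_0,\dots,z_k)$, with $P_h[v_{k+1}(z_0,\dots,z_k,\cdot)](z_k)$ in place of the conditional expectation. In particular, $\mathcal V_h(\Xi)=v_0(x_0)$.

Each $v_k(z_0,\dots,z_k)$ is the value of the grid game begun at $t_k$ along the sequence $z_0,\dots,z_k,\Xi^{z_k}_h,\Xi^{z_k}_{2h},\dots$. The set of Brownian stopping times does not depend on the $z_j$, so (4) gives $\operatorname{Lip}v_k\le CK$. Lemma 4 and backward induction now yield
$$|\Lambda_k-v_k(X_{t_0},\dots,X_{t_k})|\le CK(m-k)\varepsilon^{1/6}.$$
Taking $k=0$ gives $|\mathcal V_h(X)-\mathcal V_h(\Xi)|\le CK\varepsilon^{1/18}$. $\blacksquare$

## References

[AM] M. Antoniou and I. Melbourne, *Rate of convergence in the weak invariance principle for deterministic systems*, arXiv:1806.01204.

[BP] I. Berkes and W. Philipp, *Approximation theorems for independent and weakly dependent random vectors*, Ann. Probab. 7 (1979), 29–54.

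[Bo] A. N. Borodin, *A limit theorem for solutions of differential equations with random right-hand side*, Theory Probab. Appl. 22 (1977), 482–497.

[Du] R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.

[FK] P. K. Friz and Yu. Kifer, *Almost sure diffusion approximation in averaging via rough paths theory*, Electron. J. Probab. 29 (2024), no. 111, 1–56.

[Fr] M. I. Freidlin, *On the factorization of non-negative definite matrices*, Theory Probab. Appl. 13 (1968), 354–356.

[JLS] R. Jensen, P.-L. Lions and P. E. Souganidis, *A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations*, Proc. Amer. Math. Soc. 102 (1988), 975–978.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[Kh] R. Z. Khasminskii, *A limit theorem for the solutions of differential equations with random right-hand sides*, Theory Probab. Appl. 11 (1966), 390–406.

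[K1] Yu. Kifer, *Strong diffusion approximation in averaging and value computation in Dynkin's games*, Ann. Appl. Probab. 34 (2024), 103–147; arXiv:2011.07907.

[K2] Yu. Kifer, *Strong diffusion approximation in averaging with dynamical systems fast motions*, arXiv:2105.01940.

[K3] Yu. Kifer, *Almost sure diffusion approximation in averaging: direct proofs with rough paths flavors*, arXiv:2401.05038.

[K4] Yu. Kifer, *Lectures on Mathematical Finance and Related Topics*, World Scientific, 2020.

[Kr] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000), 1–16.

[LW] Z. Liu and Z. Wang, *Wasserstein convergence rates in the invariance principle for deterministic dynamical systems*, arXiv:2204.00263.

[MP] D. Monrad and W. Philipp, *Nearby variables with nearby conditional laws and a strong approximation theorem for Hilbert space valued martingales*, Probab. Theory Related Fields 88 (1991), 381–404.

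[PK] G. C. Papanicolaou and W. Kohler, *Asymptotic theory of mixing stochastic ordinary differential equations*, Comm. Pure Appl. Math. 27 (1974), 641–668.

[SV] D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
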